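# A Direct Proof that Model Checking Simple GHyperLTL$_{\mathsf{S+C}}$ is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bombardelli, Bozzelli, Sánchez and Tonetta showed that fair model checking is decidable for the simple fragment of generalized HyperLTL with stuttering and contexts. We give a short proof of their theorem. A pointed trace is written as a word indexed by the integers, with its pointer at the origin, and formulas are translated directly into nondeterministic Büchi automata over such words. The only combinatorial tool is Ramsey's theorem. The same translation shows that the problem is $h$-EXPSPACE-complete for sentences of strong alternation depth at most $h$, a bound previously established only in the absence of stuttering.

## 1 Introduction

Hyperproperties [7] constrain several executions of a system at once. The logic HyperLTL [6] expresses them by quantifying over traces that advance in lockstep. Its extensions with stuttering and with contexts [3] let traces advance at different speeds, and each has an undecidable model-checking problem.

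Bombardelli et al. [1] combine both extensions with past modalities and freely nested quantifiers in the logic GHyperLTL$_{\mathsf{S+C}}$. Their main result is that model checking is decidable for its *simple* fragment, where a single set $\Gamma$ of formulas governs stuttering. For $\Gamma=\emptyset$ they obtain $h$-EXPSPACE-completeness at strong alternation depth $h$, and they reduce the general case to $\Gamma=\emptyset$ in exponential time. The later study of Regaud and Zimmermann [11] refers to [1] for decidability, and we know of no other proof.

The proof in [1] is a chain of reductions. Two transformations of the Kripke structure remove stuttering. The result is translated into quantified propositional temporal logic (QPTL) with past, using forward and backward encodings of traces. Finally, refining [2], QPTL is decided by means of two classes of two-way automata and an alternation-removal theorem.

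**Our contribution.** We replace this chain by one translation into one kind of automaton. It rests on three observations.

1. Over the integers, any number of pointed traces can be aligned at their pointers. A quantifier then becomes a projection, and past and future differ only by a sign.
2. After one temporal step, all further steps are translations of the aligned word.
3. Büchi's Ramsey argument computes, with one exponential, the set of *all* positions at which an automaton accepts. This handles both negation and quantifiers under temporal modalities.

We obtain decidability and $h$-EXPSPACE-completeness for every $\Gamma$ (Theorem 4.6). For $\Gamma\neq\emptyset$, this is one exponential below what composing the bounds of [1] gives. The reduction to $\Gamma=\emptyset$ is no longer needed, but follows as a corollary. The proof also covers a case that the reduction in [1] overlooks (Example 4.1).

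Several ingredients come from earlier work. Automata on bi-infinite words are due to Nivat and Perrin [9]. The Ramsey argument is Büchi's [4], in the form given in [13]. Automata that label every position with information about its future appear in [5, 8, 10], and the term *tester* is taken from [10]. Contracting stuttering segments into single transitions comes from [3]. Aligning pointed traces, and the fact that the right operand of an until need not cost an exponential, are already in [1].

Two syntactic arguments, neither needed for decidability, are given in the Appendix.

## 2 Background

**Traces and Kripke structures.** A *trace* is an infinite word $\sigma$ over $2^{\mathsf{AP}}$, for a finite set $\mathsf{AP}$ of propositions. A *pointed trace* is a pair $(\sigma,i)$ with $i\in\mathbb N$. Formulas of LTL with past (PLTL) are evaluated on pointed traces as usual. A *fair Kripke structure* $(\mathcal K,F)$ is a finite graph with initial states, a labelling of states by subsets of $\mathsf{AP}$, and a set $F$ of states. Its set of traces $\mathcal L$ consists of the labels of the infinite paths that start in an initial state and visit $F$ infinitely often.

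**Relativized stuttering.** Fix a finite set $\Gamma$ of PLTL formulas. A position $i$ of a trace is *proper* if $i=0$ or some formula of $\Gamma$ has different truth values at $i-1$ and $i$. It is a *changepoint* if it is proper or no later position is proper. All other positions are *inner*. Every trace has infinitely many changepoints.

For $\pi=(\sigma,i)$ put $\pi_0=\pi$. For $t>0$, obtain $\pi_t$ and $\pi_{-t}$ by moving the pointer to the $t$-th changepoint strictly after and strictly before $i$, respectively. The latter may be undefined. An *assignment* $\Pi$ maps finitely many variables to pointed traces of $\mathcal L$. We define $\Pi_t$ by $\Pi_t(x)=\Pi(x)_t$, provided that all these pointed traces are defined.

**Simple GHyperLTL$_{\mathsf{S+C}}$ [1].** With $\theta$ ranging over PLTL and $\varepsilon$ over $\{+1,-1\}$, the formulas are
$$\varphi::=\top\mid\theta[x]\mid\neg\varphi\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\exists x.\varphi\mid\mathbf X^\varepsilon\varphi\mid\varphi\,\mathbf U^\varepsilon\varphi .$$
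In [1], the atom $\theta[x]$ is written $\langle x\rangle\theta[x]$, the quantifier is written $\exists^{\mathsf P}x$, and $\mathbf X^{+1},\mathbf X^{-1},\mathbf U^{+1},\mathbf U^{-1}$ are written $\mathbf X_\Gamma,\mathbf Y_\Gamma,\mathbf U_\Gamma,\mathbf S_\Gamma$. The non-Boolean clauses of the semantics are:

- $\Pi\models\theta[x]$ iff $\Pi(x)\models\theta$.
- $\Pi\models\exists x.\varphi$ iff $\Pi[x\mapsto\pi]\models\varphi$ for some pointed trace $\pi$ of $\mathcal L$.
- $\Pi\models\mathbf X^\varepsilon\varphi$ iff $\Pi_\varepsilon$ is defined and satisfies $\varphi$.
- $\Pi\models\varphi\,\mathbf U^\varepsilon\psi$ iff for some $k\ge0$, $\Pi_{k\varepsilon}$ is defined and satisfies $\psi$, and $\Pi_{j\varepsilon}\models\varphi$ for all $0\le j<k$.

In particular,
$$\varphi\,\mathbf U^\varepsilon\psi\;\equiv\;\psi\vee\big(\varphi\wedge\mathbf X^\varepsilon(\varphi\,\mathbf U^\varepsilon\psi)\big).\tag{1}$$

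A *sentence* has no free variables and no temporal modality outside all quantifiers. *Fair model checking* asks, given $(\mathcal K,F)$, $\Gamma$ and a sentence $\varphi$, whether the empty assignment satisfies $\varphi$. *Model checking* is the case where $F$ contains all states. The length $|\varphi|$ includes that of $\Gamma$.

**Remark 2.1.** We read atoms as in the proofs of [1] and in [11]. Taken literally, the definition in [1] also blocks past steps inside $\langle x\rangle\theta[x]$ while another variable is at position $0$. This variant is covered too. Replace the atom by $(\neg c\wedge\theta[x])\vee(c\wedge\theta'[x])$, where $c$ is the disjunction of $(\neg\mathbf Y\top)[y]$ over the other variables $y$ in scope. Here $\theta'$ results from $\theta$ by replacing each $\mathbf Y\theta_1$ by $\neg\top$ and each $\theta_1\mathbf S\theta_2$ by $\theta_2$.

**Strong alternation depth [1].** This parameter matters only for the complexity bounds. Push negations to the atoms, using $\forall$, the dual of $\mathbf X^\varepsilon$, and the dual $\mathbf R^\varepsilon$ (*release*) of $\mathbf U^\varepsilon$. A formula is *existential* if its root is $\exists$, *universal* if its root is $\forall$, and *quantified* in either case. Call the left operand of an until and the right operand of a release *persistent*. The *depth* is defined as follows.

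- Literals have depth $0$. Conjunction and disjunction take the maximum. The modality $\mathbf X^\varepsilon$ and its dual preserve depth.
- Let $\psi$ have depth $d$. Then $\exists x.\psi$ has depth $d+1$ if $\psi$ has a universal subformula of depth $d$, and depth $d$ otherwise.
- For an until formula, let $d$ be the largest depth of a quantified subformula, or $0$ if there is none. The formula has depth $d$ if every quantified subformula of depth $d$ is existential and lies in no persistent operand within the formula. Otherwise it has depth $d+1$.
- Universal formulas and release formulas have the depth of their negations.

Let $\mathsf{Tower}(0,n)=n$ and $\mathsf{Tower}(h+1,n)=2^{\mathsf{Tower}(h,n)}$. The class $h$-EXPSPACE is deterministic space $\mathsf{Tower}(h,n^{O(1)})$.

## 3 Automata over Bi-infinite Words

An *automaton* has a finite set of states, transitions labelled by letters, and two sets of states $F_-$ and $F_+$. It accepts a word $w$ indexed by $\mathbb Z$ if there is a run $(q_t)_{t\in\mathbb Z}$, with $q_t\xrightarrow{w(t)}q_{t+1}$, that visits $F_-$ at infinitely many negative times and $F_+$ at infinitely many positive times.

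A tuple of subsets of $\mathbb Z$ is a word with one bit per set in each letter, and an integer $t$ is represented by $\{t\}$. Automata thus recognize relations among sets and integers. Every such relation is invariant under translating all its arguments by the same amount. A relation has *width* $s$ if it is recognized by an automaton whose states are strings of at most $s$ bits.

**Proposition 3.1.** *If $R$ and $R'$ have widths $s$ and $s'$, then $R\wedge R'$ has width $s+s'+O(1)$, $R\vee R'$ has width $\max(s,s')+O(1)$, and every existential projection of $R$ has width $s$.*

*Proof.* For conjunction, take the usual Büchi product, with one flag for each direction. For disjunction, take the disjoint union. For projection, erase the relevant bits from the transition labels. ∎

The next proposition accounts for every exponential increase in width.

**Proposition 3.2.** *If $R(\bar C,t)$ has width $s$, then the relation $B=\{t\mid R(\bar C,t)\}$ between $\bar C$ and $B$ has width $2^{O(s)}$.*

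*Proof.* Take an automaton for $R$ with $n\le2^s$ states. Call a transition *marked* if its bit for $t$ is $1$, and *plain* otherwise. Let $w$ be the word representing $\bar C$. Let $\mathit{Fut}_t$ be the set of states from which a path of plain transitions reads $w(t)w(t+1)\cdots$ and visits $F_+$ infinitely often. Symmetrically, let $\mathit{Past}_t$ be the set of last states of plain paths that read $\cdots w(t-2)w(t-1)$ and visit $F_-$ infinitely often. Then $R(\bar C,t)$ holds iff a marked transition on $w(t)$ leads from $\mathit{Past}_t$ to $\mathit{Fut}_{t+1}$.

It suffices to build an automaton of width $O(n^2)$ that accepts every $w$ and whose state at time $t$, in any accepting run, determines $\mathit{Fut}_t$. The mirror construction does the same for $\mathit{Past}_t$, and the product of the two checks $B$ letter by letter.

The *profile* $[v]$ of a nonempty finite word $v$ is the set of triples $(p,f,q)$ such that some plain path reads $v$ from $p$ to $q$, where the bit $f$ records whether that path enters $F_+$. A profile takes $2n^2$ bits, and $[vv']$ is a function $[v]\cdot[v']$ of $[v]$ and $[v']$.

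The new states are the triples $(m,e,c)$, where $m$ and $e$ are sets of such triples, $c$ is a bit, and $m=e$ whenever $c=1$. There is a transition $(m,e,c)\xrightarrow{a}(m',e,c')$ if
$$c'=1\text{ and }m=[a],\qquad\text{or}\qquad c'=0\text{ and }m=[a]\cdot m'.$$
Call the times at which $c=1$ *cuts*. A run is accepting if it has infinitely many positive cuts.

In an accepting run, the component $m$ at time $t$ is the profile of $w(t)\cdots w(t'-1)$, where $t'$ is the first cut after $t$. Hence every factor between consecutive cuts has profile $e$. So $p\in\mathit{Fut}_t$ iff there are triples $(p,f_0,q_1)\in m$ and $(q_j,f_j,q_{j+1})\in e$ for $j\ge1$, with $f_j=1$ infinitely often. This depends only on $m$ and $e$.

Finally, given any $w$, colour each pair $0\le i<j$ by $[w(i)\cdots w(j-1)]$. By Ramsey's theorem, some infinite set has all its pairs of one colour $e$. Taking its elements as the cuts gives an accepting run. ∎

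**Basic conditions.** Adding a dummy argument $t$ to $R$ and requiring $B=\emptyset$ gives closure under complement. Hence every first-order formula over $(\mathbb Z,<)$ with set parameters defines a recognizable relation. We use this for finitely many fixed formulas, whose instances we call *basic conditions*. They have width $O(1)$.

For example, given $B,B'\subseteq D$, it is basic to say that a set equals $D\setminus B$, $B\cup B'$, $B\cap B'$, $\{t\in D\mid t+\varepsilon\in B\}$, or
$$B\,\mathbf U^\varepsilon B':=\{t\mid\text{for some }k\ge0,\ t+k\varepsilon\in B'\text{ and }t+j\varepsilon\in B\text{ for all }0\le j<k\}.$$
As in the tableau for LTL [14], these *tableau equations* determine the truth set of a temporal formula on the time domain $D$ from those of its operands.

## 4 Deciding Model Checking against Simple GHyperLTL$_{\mathsf{S+C}}$

Fix an instance $(\mathcal K,F)$, $\Gamma$, $\varphi$ of size $N$. We first code assignments by sets of integers, then translate formulas into automata, and finally derive the complexity bounds.

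**Coding of assignments.** Let $\Theta$ consist of $\top$ and the PLTL formulas in the atoms of $\varphi$. The *code* of a pointed trace $\pi$ is the tuple of sets
$$P_\theta=\{t\mid\pi_t\text{ is defined and satisfies }\theta\}\quad(\theta\in\Theta),\qquad I=\{t\mid\pi_t\text{ is defined and inner}\}.$$
Thus $I$ is $\{0\}$ or empty. The code $\bar C=\mathit{code}(\Pi)$ of an assignment lists the codes of its pointed traces. Write $D(\bar C)$ for the intersection of their sets $P_\top$. This is the set of $t$ for which $\Pi_t$ is defined, and it can be read off letter by letter.

Call $\Pi$ *settled* if all its pointers are at changepoints. For every $\Pi$, the assignment $\Pi_\varepsilon$ is settled whenever it is defined. Moreover,
$$\text{if }\Pi\text{ is settled and }\Pi_t\text{ is defined, then }(\Pi_t)_u=\Pi_{t+u}\text{ and }\mathit{code}(\Pi_t)=\mathit{code}(\Pi)-t.\tag{2}$$
The hypothesis is needed, because a pointer that leaves an inner position never returns to it.

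**Example 4.1.** Let $\Gamma=\{p\}$ and let the only trace be $\{p\}\{p,q\}\emptyset^\omega$, whose changepoints are $0,2,3,\dots$ The sentence $\exists x.(q[x]\wedge\mathbf X^{+1}\mathbf X^{-1}\neg q[x])$ is true, since the pointer can move from $1$ to $2$ to $0$. The reduction in [1, Remark 4.6] keeps the chosen inner position in the trace and uses the ordinary next and previous modalities. It therefore turns this sentence into an unsatisfiable one.

The first step away from an inner position is nevertheless easy to describe.

**Proposition 4.2.** *There is a relation $\mathit{Step}_\varepsilon$ of width $N^{O(1)}$ such that $\mathit{Step}_\varepsilon(\mathit{code}(\Pi),\bar C',0)$ holds iff $\Pi_\varepsilon$ is defined and $\bar C'=\mathit{code}(\Pi_\varepsilon)$.*

*Proof.* If $\pi_\varepsilon$ is defined, then
$$(\pi_\varepsilon)_u=\begin{cases}\pi_u&\text{if }\pi\text{ is inner and }\varepsilon u<0,\\ \pi_{u+\varepsilon}&\text{otherwise,}\end{cases}$$
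where either side is defined iff the other is. Indeed, a step shifts the numbering of the changepoints by one, except that leaving an inner position puts no new changepoint behind the pointer.

So let $\mathit{Step}_\varepsilon(\bar C,\bar C',t)$ require $t+\varepsilon\in D(\bar C)$ and the following, for each set $C$ in $\bar C$, its counterpart $C'$, and the set $I$ of the same variable in $\bar C$. For all $u$, if $t\in I$ and $\varepsilon(u-t)<0$ then $u\in C'\Leftrightarrow u\in C$, and otherwise $u\in C'\Leftrightarrow u+\varepsilon\in C$. This is a conjunction of $O(N^2)$ basic conditions. ∎

**Proposition 4.3.** *Let $\mathit{Code}(\bar C,t)$ say that $\bar C-t$ is the code of a pointed trace of $\mathcal L$. This relation has width $O(\log|\mathcal K|+|\varphi|)$.*

*Proof.* We first recognize uncontracted traces. The input consists of a set $D=[d,\infty)$, a point $t\in D$, a subset of $D$ for each subformula of a formula in $\Theta\cup\Gamma$, and a set $I$. The automaton stays in an idle state before $d$. From $d$ on it follows a fair path of $\mathcal K$ and checks the sets of the propositions against its labels. The tableau equations force the sets of the other subformulas to be their truth sets. With one auxiliary set for the changes of each formula in $\Gamma$, further basic conditions force $I$ to be the set of inner positions. In total there are $O(|\varphi|)$ basic conditions.

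Now delete the letters at the positions in $I\setminus\{t\}$, and keep only the bits for $\Theta$, $I$ and $t$. The resulting words are exactly those of $\mathit{Code}$. Whether a letter is deleted is visible from the letter, and infinitely many letters survive in both directions. We may therefore take as one new transition any finite path that reads a surviving letter followed by zero or more deleted letters. Two extra state bits record whether this path entered $F_-$ and $F_+$, and they define the new accepting sets. ∎

**From formulas to automata.** We group formulas by the number of nested uses of Proposition 3.2 that they need. Let $\Sigma_{-1}$ consist of $\top$ and the atoms. For $h\ge0$, let $\Delta_h$ be the closure of $\Sigma_{h-1}$ under the Boolean and temporal operators, and define $\Sigma_h$ by
$$\psi::=\beta\mid\psi\vee\psi\mid\psi\wedge\psi\mid\exists x.\psi\mid\mathbf X^\varepsilon\psi\mid\beta\,\mathbf U^\varepsilon\psi\qquad(\beta\in\Delta_h).$$
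A formula with at most $h$ nested quantifiers belongs to $\Delta_h\subseteq\Sigma_h$.

Each occurrence of a subformula is evaluated on assignments with a fixed domain, namely the variables quantified above it. For this domain we use two kinds of recognizable relations.

- An *acceptor* for $\psi$ is a relation $A_\psi$ such that, for every $\Pi$, $A_\psi(\mathit{code}(\Pi),0)$ holds iff $\Pi\models\psi$.
- A *tester* for $\beta$ is a relation $T_\beta$ such that, for every settled $\Pi$, $T_\beta(\mathit{code}(\Pi),B)$ holds iff $B=\{t\mid\Pi_t\text{ is defined and satisfies }\beta\}$.

Nothing is required on tuples that are not codes. By (2) and translation invariance,
$$\text{if }\Pi\text{ is settled and }\Pi_t\text{ is defined, then }A_\psi(\mathit{code}(\Pi),t)\text{ holds iff }\Pi_t\models\psi.\tag{3}$$

**Proposition 4.4.** *For each $h\ge0$, the $\Delta_h$ formulas of length $O(N)$ have testers, and the $\Sigma_h$ formulas of length $O(N)$ have acceptors, of width $\mathsf{Tower}(h,N^{O(1)})$.*

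*Proof.* The table gives an acceptor for the formula on the left, from an acceptor for $\psi$ and a tester for $\beta$.

| | Formula | Acceptor, with arguments $(\bar C,t)$ |
|---|---|---|
| (a) | $\exists x.\psi$ | $\exists\bar C'.\ \mathit{Code}(\bar C',t)\wedge A_\psi(\bar C[x\mapsto\bar C'],t)$ |
| (b) | $\mathbf X^\varepsilon\psi$ | $\exists\bar C'.\ \mathit{Step}_\varepsilon(\bar C,\bar C',t)\wedge A_\psi(\bar C',t)$ |
| (c) | $\mathbf X^\varepsilon\beta$ | $\exists\bar C',B.\ \mathit{Step}_\varepsilon(\bar C,\bar C',t)\wedge T_\beta(\bar C',B)\wedge t\in B$ |
| (d) | $\mathbf X^\varepsilon(\beta\,\mathbf U^\varepsilon\psi)$ | $\exists\bar C',B,u.\ \mathit{Step}_\varepsilon(\bar C,\bar C',t)\wedge T_\beta(\bar C',B)\wedge u\in D(\bar C')\wedge A_\psi(\bar C',u)\wedge t\in B\,\mathbf U^\varepsilon\{u\}$ |

To check them, put $\bar C=\mathit{code}(\Pi)$ and $t=0$. By Propositions 4.2 and 4.3, clauses (a) and (b) restate the semantics. In (c) and (d), $\bar C'$ is the code of the settled assignment $\Pi_\varepsilon$, so the tester is correct on it and (2) and (3) apply.

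We now argue by induction on $h$. For $\alpha\in\Sigma_{h-1}$, let $M_\alpha(\bar C,B)$ be the relation $B=\{t\mid A_\alpha(\bar C,t)\}$. If $h=0$, then $A_\alpha$ is a basic condition: for $\theta[x]$ it says that $t$ lies in the set $P_\theta$ of $x$. If $h>0$, it is given by the induction hypothesis. In both cases, Proposition 3.2 yields a bound $W=\mathsf{Tower}(h,N^{O(1)})$ on the widths of $A_\alpha$ and $M_\alpha$. We take $W$ to bound the widths of $\mathit{Step}_\varepsilon$ and $\mathit{Code}$ as well. From here on we use only Proposition 3.1.

*Testers for $\Delta_h$.* Guess a set for each subformula of $\beta$, down to its constituents $\alpha\in\Sigma_{h-1}$. Using $M_\alpha$, require the set of $\alpha$ to be $D(\bar C)\cap\{t\mid A_\alpha(\bar C,t)\}$. Impose the tableau equations over $D(\bar C)$ on the other sets, and require the set of $\beta$ to be $B$. This is a tester by (2) and (3), and it has width $O(NW)$.

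*Acceptors for $\Delta_h$.* Applying (1) from the root downwards writes $\beta$ as a Boolean combination of $O(N)$ formulas. Each is a constituent $\alpha\in\Sigma_{h-1}$, or is $\mathbf X^\varepsilon\beta'$ for a subformula $\beta'\in\Delta_h$ of $\beta$. Push negations down to these formulas.

- For $\alpha$ use $A_\alpha$, and for $\neg\alpha$ use $\exists B.\,M_\alpha(\bar C,B)\wedge t\notin B$.
- For $\mathbf X^\varepsilon\beta'$ use (c). For its negation use the disjunction of $t+\varepsilon\notin D(\bar C)$ with clause (c) for $\mathbf X^\varepsilon\neg\beta'$.

The resulting acceptor has width $O(N^2W)$.

*Acceptors for $\Sigma_h$.* Follow the grammar. Use Proposition 3.1 for $\vee$ and $\wedge$, clauses (a) and (b) for $\exists$ and $\mathbf X^\varepsilon$, and (1) with (d) for $\beta\,\mathbf U^\varepsilon\psi$. In the last case $A_\psi$ occurs once on each side of a disjunction, so its width is counted only once. Each operator thus adds $O(N^2W)$ to the sum of the widths for its operands. The total is $O(N^3W)$, which is $\mathsf{Tower}(h,N^{O(1)})$. ∎

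The classes $\Sigma_h$ capture strong alternation depth, by a rewriting given in Appendix A.1.

**Proposition 4.5.** *For fixed $h$, an existential formula of strong alternation depth at most $h$ can be rewritten in polynomial time into an equivalent $\Sigma_h$ formula of linear length.*

We can now prove the main result.

**Theorem 4.6.** *Fair model checking against simple GHyperLTL$_{\mathsf{S+C}}$ is decidable. For every $h\ge0$, model checking and fair model checking are $h$-EXPSPACE-complete for sentences of strong alternation depth at most $h$. This holds both for $\Gamma=\emptyset$ and when $\Gamma$ is part of the input.*

*Proof.* *Decidability.* The sentence $\varphi$ lies in some $\Sigma_h$, and Proposition 4.4 constructs an acceptor for it, effectively and uniformly in $h$. The only argument of this acceptor is $t$. By translation invariance, $\varphi$ holds iff the automaton accepts some word. This is the case iff a cycle through $F_+$ is reachable from a cycle through $F_-$.

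*Upper bound.* A sentence of depth at most $h$ is a Boolean combination of existential sentences of depth at most $h$. By Proposition 4.5 we may therefore assume $\varphi\in\Sigma_h$.

We search for the two cycles without storing any automaton. Letters have $N^{O(1)}$ bits. Each of our constructions tests its transitions and accepting states in space polynomial in $N$ and its width, given these tests for its components. Specifically, a projection enumerates the erased bits, Proposition 3.2 enumerates pairs of old states and searches the graph of a profile, and Proposition 4.3 tests reachability. By Savitch's theorem [12], reachability among $s$-bit states takes space $O(s^2)$ apart from the edge tests. Calls nest to depth $N^{O(1)}$, so the whole search takes space $\mathsf{Tower}(h,N^{O(1)})$.

*Lower bound.* As in [1, 6], we use the following theorem of Sistla, Vardi and Wolper [13]. Consider sentences $Q_1p_1\cdots Q_np_n.\,\theta$, where $\theta$ is an LTL formula, each $p_j$ ranges over infinite bit sequences, and the prefix has $h+1$ alternating blocks, the first existential. Deciding their truth is $h$-EXPSPACE-hard.

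Let $\mathcal K_2$ have two states labelled $\emptyset$ and $\{p\}$, both initial, and all four edges. Take $\Gamma=\emptyset$, and replace each $Q_jp_j$ by $Q_jx_j$ and each occurrence of $p_j$ in $\theta$ by $p[x_j]$. The new sentence depends only on the suffixes starting at the pointers, and in $\mathcal K_2$ these range over all bit sequences. It therefore holds in $\mathcal K_2$ iff the original sentence is true. Its strong alternation depth is $h$. ∎

The clauses of Proposition 4.4 also give the reduction stated in [1, Theorem 4.8], with no bound on the depth (see Appendix A.2).

**Corollary 4.7.** *Fair model checking against simple GHyperLTL$_{\mathsf{S+C}}$ reduces in time $|\mathcal K|^{O(1)}2^{O(|\varphi|)}$ to model checking with $\Gamma=\emptyset$.*

## 5 Conclusion

Indexing pointed traces by the integers lets simple GHyperLTL$_{\mathsf{S+C}}$ be decided with products, unions, projections and one Ramsey construction. Stuttering enters only through the relations $\mathit{Code}$ and $\mathit{Step}_\varepsilon$. Both have polynomial width, which explains why stuttering does not raise the complexity at any strong alternation depth.

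## References

1. A. Bombardelli, L. Bozzelli, C. Sánchez, S. Tonetta. Unifying asynchronous logics for hyperproperties. *FSTTCS 2024*, LIPIcs 323, 14:1–14:18. Full version, whose numbering we use: arXiv:2404.16778.
2. L. Bozzelli, B. Maubert, S. Pinchinat. Unifying hyper and epistemic temporal logics. *FoSSaCS 2015*, LNCS 9034, 167–182.
3. L. Bozzelli, A. Peron, C. Sánchez. Asynchronous extensions of HyperLTL. *LICS 2021*, 1–13.
4. J. R. Büchi. On a decision method in restricted second order arithmetic. In *Logic, Methodology and Philosophy of Science*, Stanford University Press, 1962.
5. O. Carton, M. Michel. Unambiguous Büchi automata. *Theoretical Computer Science* 297:37–81, 2003.
6. M. R. Clarkson, B. Finkbeiner, M. Koleini, K. K. Micinski, M. N. Rabe, C. Sánchez. Temporal logics for hyperproperties. *POST 2014*, LNCS 8414, 265–284.
7. M. R. Clarkson, F. B. Schneider. Hyperproperties. *Journal of Computer Security* 18(6):1157–1210, 2010.
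8. P. Gastin, D. Kuske. Satisfiability and model checking for MSO-definable temporal logics are in PSPACE. *CONCUR 2003*, LNCS 2761.
9. M. Nivat, D. Perrin. Ensembles reconnaissables de mots biinfinis. *STOC 1982*, 47–59.
10. A. Pnueli, A. Zaks. On the merits of temporal testers. In *25 Years of Model Checking*, LNCS 5000, 2008.
11. G. Regaud, M. Zimmermann. The complexity of generalized HyperLTL with stuttering and contexts. *Logical Methods in Computer Science* 22(4), 2026. arXiv:2504.08509.
12. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *Journal of Computer and System Sciences* 4(2):177–192, 1970.
13. A. P. Sistla, M. Y. Vardi, P. Wolper. The complementation problem for Büchi automata with applications to temporal logic. *Theoretical Computer Science* 49:217–237, 1987.
14. M. Y. Vardi, P. Wolper. Reasoning about infinite computations. *Information and Computation* 115(1):1–37, 1994.

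## A Proofs from Section 4

### A.1 Proof of Proposition 4.5

Three facts follow directly from the definition of depth. It is invariant under negation. It is at least the depth of every quantified subformula. It is at least the depth of each operand, unless the root is an until or a release.

We use induction on $h$. Call a formula *low* if all its quantified subformulas have depth less than $h$. A low formula can be rewritten into $\Delta_h$. For $h=0$ it is quantifier-free. For $h>0$, apply the induction hypothesis to its maximal quantified subformulas or their negations.

Let $\chi=\exists x.\psi$ be in negation normal form and have depth at most $h$.

*Every universal subformula of $\chi$ is low.* Otherwise one of them has depth $h$. Then $\psi$ has depth $h$ and $\chi$ has depth $h+1$, a contradiction.

*Every persistent operand in $\chi$ is low.* Let $\eta$ be the outermost until or release containing the operand. By the third fact, $\eta$ has depth at most $h$. If $\eta$ is low, we are done. Otherwise both the depth of $\eta$ and the largest depth of its quantified subformulas equal $h$. If $\eta$ were a release, its quantified subformulas of depth $h$ would be universal, which we have excluded. So $\eta$ is an until, and by definition none of these subformulas lies in a persistent operand.

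Thus $\chi$ is built from low formulas by the operators of $\Sigma_h$, the dual of $\mathbf X^\varepsilon$, and releases $\xi\,\mathbf R^\varepsilon\beta$ with $\beta$ low. Remove the last two by
$$\neg\mathbf X^\varepsilon\neg\xi\equiv\neg\mathbf X^\varepsilon\top\vee\mathbf X^\varepsilon\xi,\qquad \xi\,\mathbf R^\varepsilon\beta\equiv\neg(\top\,\mathbf U^\varepsilon\neg\beta)\vee\big(\beta\,\mathbf U^\varepsilon(\beta\wedge\xi)\big).$$
Only maximal low subformulas are copied, each at most three times. The length therefore grows by a constant factor at each of the $h+1$ levels. ∎

### A.2 Proof of Corollary 4.7

Read clauses (a), (b), (d) and equivalence (1) as a translation of arbitrary formulas into monadic second-order logic over $(\mathbb Z,<)$. Translate atoms as before and Boolean connectives by themselves. Write $\mathit{Code}$ as the existence of an accepting run of the automaton of Proposition 4.3. By (3), we may write $T_\beta(\bar C,B)$ as
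$$\forall t.\ t\in B\leftrightarrow\big(t\in D(\bar C)\wedge A_\beta(\bar C,t)\big).$$
Each clause uses the translation of an operand a bounded number of times, even after $\leftrightarrow$ is expanded. So the sentence $\exists t.A_\varphi(t)$ can be built within the stated time, and it is true iff $\varphi$ holds.

Put this sentence in prenex form with set variables only and with atoms $B\subseteq C$ and $C=B+1$. This takes polynomial time, since singletons and order are definable from these atoms. Now work over $\mathcal K_2$ with $\Gamma=\emptyset$. Replace each set variable $B$ by two trace variables $b^+$ and $b^-$, whose suffixes spell out $B$ on $0,1,2,\dots$ and on $-1,-2,\dots$ respectively. Write $\mathbf X$ and $\mathbf G$ for the future modalities next and always. The atom $B\subseteq C$ becomes
$$\mathbf G(p[b^+]\to p[c^+])\wedge\mathbf G(p[b^-]\to p[c^-]),$$
and the atom $C=B+1$ becomes
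$$(p[c^+]\leftrightarrow p[b^-])\wedge\mathbf G(p[b^+]\leftrightarrow\mathbf Xp[c^+])\wedge\mathbf G(p[c^-]\leftrightarrow\mathbf Xp[b^-]).$$
The resulting sentence holds in $\mathcal K_2$ iff $\varphi$ holds in $(\mathcal K,F)$. ∎
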